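\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}

\title[Sharp well-posedness for fifth order KdV]{The sharp range of well-posedness for the fifth order KdV equation in $H^{s,a}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fifth order KdV equation with complex valued data in the space $H^{s,a}$, whose norm is $\|\jb{\xi}^{s-a}|\xi|^a\widehat\varphi\|_{L^2}$. For every choice of the coefficients we find all pairs $(s,a)$ for which the Cauchy problem is locally well-posed. For generic coefficients the answer is the range of T.~K.~Kato together with the endpoint $(-1/4,-7/8)$, which he left open. On an explicit surface of coefficients the resonant cubic interaction vanishes, and the lowest admissible $s$ drops from $-1/4$ to $-1$. For one equation on this surface it drops to $-11/8$. Inside the range the flow is analytic, and outside it there is no flow that is bounded near the origin. The proof combines a normal form with the Fourier restriction norm method.
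\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the initial value problem
\begin{equation}\label{eq}
\p_tu-\p_x^5u+c_1\p_x(u^3)+c_2\p_x(\p_xu)^2+c_3\p_x(u\p_x^2u)=0,\qquad u(0)=u_0,
\end{equation}
on the line. The coefficients are real, $c_3\ne0$, and $u$ is complex valued unless we say otherwise. The choice $(c_1,c_2,c_3)=(-10,5,10)$ gives the second flow of the KdV hierarchy.

Let us recall what is known. For real data in $H^s$, local well-posedness is due to Ponce \cite{Po} for $s\ge4$, to Kwon \cite{Kw} for $s>5/2$, and to Kenig--Pilod \cite{KP} and Guo--Kwak--Kwon \cite{GKK} for $s\ge2$. Bringmann, Killip and Visan \cite{BKV} reached $H^{-1}$ for the integrable equation just mentioned. None of these flows is $C^2$, because of the interaction of very low and high frequencies \cite{Pi}. Smooth flows exist in Fourier--Lebesgue spaces, see Gr\"unrock \cite{Gr} and Carneiro \cite{Ca}. They also exist in the spaces $H^{s,a}$ with norm
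\[
\|\varphi\|_{H^{s,a}}=\|\jb{\xi}^{s-a}|\xi|^a\widehat\varphi\|_{L^2}.
\]
Kato \cite[Theorem 1.1]{Ka} proved local well-posedness in $H^{s,a}$, for real or complex data, when
\begin{equation}\label{kato}
s\ge\max\{-\tfrac14,-2a-2\},\qquad -\tfrac32<a\le-\tfrac14,\qquad (s,a)\ne(-\tfrac14,-\tfrac78).
\end{equation}
Under conditions on the coefficients he also gave ill-posedness results, most of which say that the flow is not $C^2$ or not $C^3$. This leaves open the endpoint, the excluded coefficients, and the existence of a merely continuous flow outside \eqref{kato}. We settle all three questions for complex data, and the first two for smooth flows of real data.

The answer is governed by the two numbers
\[
\beta=c_3-c_2,\qquad \kappa=45c_1-4c_2^2+7c_2c_3-c_3^2 .
\]
Let $\Sigma$ be the set of $(s,a)$ with $a\le-1/4$ that satisfy the relevant line below.
\begin{equation}\label{table}
\begin{array}{l|ll}
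\kappa\ne0,\ \beta\ne0 & a>-\frac32, & s\ge\max\{-\frac14,-2a-2\}\\[4pt]
\kappa\ne0,\ \beta=0,\ c_1\ne0 & a>-\frac32, & s\ge-\frac14\\[4pt]
\kappa\ne0,\ \beta=0,\ c_1=0 & a>-\frac72, & s\ge\max\{-\frac14,-2a-7\}\\[4pt]
\kappa=0,\ \beta\ne0 & a>-\frac32, & s\ge\max\{-1,-2a-2\},\ \ (s,a)\ne(-1,-\frac12)\\[4pt]
\kappa=0,\ \beta=0 & a>-\frac32, & s\ge\max\{-\frac{11}8,-a-\frac{19}8\}
\end{array}
\end{equation}
We call a datum \emph{smooth} if it lies in $H^{m,-1/4}$ for all $m$, and a solution \emph{smooth} if it lies in $C([0,T];H^{m,-1/4})$ for all $m$. Let $\cD$ be the class of functions whose Fourier transform is bounded and compactly supported in $\R\setminus\{0\}$. These are smooth, and we regard $H^{s,a}$ as the completion of $\cD$.

\begin{thm}\label{well}
Let $(s,a)\in\Sigma$ and $r>0$. There are $T>0$ and an analytic map
\[
S:\{\|u_0\|_{H^{s,a}}<r\}\to C([0,T];H^{s,a})
\]
such that $S(u_0)$ is the unique smooth solution of \eqref{eq} whenever $u_0$ is smooth. Thus $S$ is the unique continuous extension of the smooth flow. It maps real data to real solutions.
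\end{thm}

\begin{thm}\label{ill}
Let $(s,a)\in\R^2\setminus\Sigma$ and $T,r,K>0$.

\noindent{\rm(i)} There is $u_0\in\cD$ with $\|u_0\|_{H^{s,a}}<r$ for which either \eqref{eq} has no smooth solution on $[0,T]$, or the smooth solution satisfies $\sup_{0\le t\le T}\|u(t)\|_{H^{s,a}}>K$.

\noindent{\rm(ii)} The smooth flow on real data in $\cD$ has no $C^4$ extension from a neighbourhood of $0$ in real $H^{s,a}$ to $C([0,T];H^{s,a})$.
\end{thm}

\noindent\textbf{Remark.} (i) The point $(-1/4,-7/8)$ belongs to $\Sigma$ for all coefficients. This answers the question in the remark after \cite[Theorem 1.4]{Ka}.

(ii) The surface $\kappa=0$ does not contain the equation of the KdV hierarchy, and we use no integrability. It contains the Hamiltonian equation with $c_3=2c_2$ and $c_1=-2c_2^2/15$. Up to multiplying $u$ by a constant, the last line of \eqref{table} is the single equation
\[
\p_tu-\p_x^5u+\tfrac{15}2\p_x^3(u^2)-10\p_x(u^3)=0 .
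\]
Its threshold $-11/8$ is only $1/8$ above the scaling exponent.

(iii) In the arXiv version of \cite{Ka}, whose numbering we follow, Theorem 1.4(iii) states that the flow is not $C^3$ for $s<-1/4$ if $c_1\ne\frac15c_3(c_3-c_2)$. By Theorem \ref{well} and Example 5 below, this condition has to be replaced by $\kappa\ne0$.

(iv) For real data a continuous flow can exist outside $\Sigma$, as the results in $H^s$ show. We make no claim about the range of such flows.

\medskip
We now describe the method. Put $\cL=\p_t-\p_x^5$ and $U(t)=e^{t\p_x^5}$, and normalize the Fourier transform so that products become convolutions. We write $\zeta=(\tau,\xi)$ and $\sigma=\tau-\xi^5$. In a multilinear expression, $\zeta$ is the sum of the inputs $\zeta_i$. The equation is $\cL u+\cN(u)=0$ with $\cN(u)=\p_x(Q(u,u)+c_1u^3)$, where $Q$ has the symbol
\[
q(\xi_1,\xi_2)=-\tfrac12c_3(\xi_1+\xi_2)^2+\beta\xi_1\xi_2 .
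\]
The resonance functions $\sigma-\sum\sigma_i$ for two and three inputs are
\begin{equation}\label{res}
\begin{split}
\Omega(\xi_1,\xi_2)&=-5\xi\xi_1\xi_2(\xi_1^2+\xi_1\xi_2+\xi_2^2),\\
\Phi(\xi_1,\xi_2,\xi_3)&=-\tfrac52(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)(\xi_1^2+\xi_2^2+\xi_3^2+\xi^2).
\end{split}
\end{equation}
Let $E=\{|\xi_1|\ge1,\ |\xi_2|\ge1,\ |\sigma|\ge|\Omega|/2\}$ and
\[
\rho(\zeta_1,\zeta_2)=-\frac{\xi q}{\sigma}\,1_E,\qquad
\rho_0(\xi_1,\xi_2)=-\frac{\xi q}{\Omega}=\frac{q(\xi_1,\xi_2)}{5\xi_1\xi_2(\xi_1^2+\xi_1\xi_2+\xi_2^2)} .
\]
Since $\sigma=\sigma_1+\sigma_2+\Omega$, we have for $|\xi_1|,|\xi_2|\ge1$
\begin{equation}\label{rho}
|\rho|\le2|\rho_0|\lesssim\frac1{\jb{\xi_1}\jb{\xi_2}},\qquad
|\rho-\rho_0|\lesssim|\rho_0|\min\Bigl\{1,\frac{|\sigma_1|+|\sigma_2|}{|\Omega|}\Bigr\}.
\end{equation}
Let $R=R(v,v)$ be the bilinear operator with symbol $\rho$. Then $u=v+R$ solves the equation exactly when $\cL v+F(v)=0$, where $F(v)=\cL R+\cN(v+R)=F_2+\dots+F_6$. Here $F_2$ has the symbol $i\xi q1_{E^c}$, and
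\begin{gather*}
F_3=\p_x(2Q(v,R)+c_1v^3),\qquad F_4=\p_x(Q(R,R)+3c_1v^2R),\\
F_5=3c_1\p_x(vR^2),\qquad F_6=c_1\p_x(R^3).
\end{gather*}
The symmetrized symbol of $F_3$ is $i\xi\Gamma$ with
\[
\Gamma=c_1+\tfrac23\sum_{i<j}q(\xi_l,\xi_i+\xi_j)\rho(\zeta_i,\zeta_j),\qquad\{i,j,l\}=\{1,2,3\}.
\]
Let $\Gamma_0$ be the same expression with $\rho_0$ in place of $\rho$. It is even, homogeneous of degree $0$, and smooth where $\xi_1\xi_2\xi_3\ne0$. From
\[
q(-1,2)=2c_2-\tfrac52c_3,\quad q(1,0)=-\tfrac12c_3,\quad \rho_0(1,1)=-\tfrac1{15}(c_2+c_3),\quad\rho_0(1,-1)=\tfrac15\beta
\]
we get
\begin{equation}\label{null}
\Gamma_0(1,1,-1)=c_1+\tfrac23q(-1,2)\rho_0(1,1)+\tfrac43q(1,0)\rho_0(1,-1)=\frac{\kappa}{45}.
\end{equation}
So $\kappa$ measures the interaction of three waves with the same group velocity. It is the only source of the restriction $s\ge-1/4$.

Normal forms go back to Shatah \cite{Sh}, and were combined with Bourgain spaces \cite{Bo} for instance in \cite{OS}. The substitution closest to ours is that of Chapouto, Correia and Ramos \cite{CCR} for KdV, adapted to \eqref{eq} in \cite{Ca}. It uses a symbol like $\rho_0$ and produces infinitely many terms. Dividing by $\sigma$ instead of $\Omega$ leaves only five.

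Next we define the function spaces. The letters $N,M,L$ denote elements of $\{1,2,4,\dots\}$, and $\mu\in2^{\mathbb Z}$. A function of $\zeta$ has \emph{frequency} $N$ if it is supported in $N\le\jb\xi<2N$, and \emph{modulation} $L$ if it is supported in $L\le\jb\sigma<2L$. Put
\[
\|f\|_*=\sum_LL^{1/2}\|f\|_{L^2(L\le\jb\sigma<2L)},\qquad
\|v\|_{X^{s,a,b}}=\|\jb\xi^{s-a}|\xi|^a\jb\sigma^b\widehat v\|_{L^2},
\]
and $\cC^{s,a}=C_b(\R;H^{s,a})$. Fix $\e=10^{-5}$. We distinguish two cases.

\smallskip\noindent
\textbf{Case (A):} $s\ge-1$, and $s\ge-1/4$ if $\kappa\ne0$. We use this case for the first four lines of \eqref{table}, and set
\[
W^s=X^{s,-1/4,1}+X^{s,-4/9,2/3}.
\]
\textbf{Case (B):} $\beta=\kappa=0$ and $s\ge-11/8$. We use this case for the last line. Let
\begin{gather*}
Z^s=X^{s,-1/4,1}+X^{s,-1,1/2+\e}+X^{s+3/8,-1,1/2-\e},\\
\|G\|_{Y^s}=\sup M^{s-1/2}\int_{M\le\jb\xi<2M}|\widehat G|\,(f*g)\,d\zeta .
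\end{gather*}
The supremum is over $M$ and over $f,g\ge0$ with $\|f\|_*=\|g\|_*=1$, each of some frequency at most $2^{10}M$. We let $W^s$ be the space of $v\in Z^s\cap\cC^{s,-1/4}$ with $\|\cL v\|_{Y^s}<\infty$, normed by the sum of the three quantities. It is complete by Fatou's lemma.

\smallskip
Each of these sums is a weighted $L^2$ space, whose weight is the minimum of the weights of the summands. Modifications of Bourgain spaces of this kind were used in \cite{BT,Ki,Ka}. Fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\cI G=\psi(t)\int_0^tU(t-t')G(t')\,dt'$. The main nonlinear estimates are the following.

\begin{prop}\label{main}
In cases {\rm(A)} and {\rm(B)},
\[
\|R(v,v)\|_{\cC^{s,-1/4}}\lesssim\|v\|_{W^s}^2,\qquad \|\cI F_k(v)\|_{W^s}\lesssim\|v\|_{W^s}^k\quad(2\le k\le6).
\]
\end{prop}

By polarization, bounds of this type also hold for the associated symmetric multilinear maps. As usual, $A\lesssim B$ means $A\le CB$, and $A\ll B$ means $A\le cB$ with a sufficiently small $c$. Section 2 collects convolution estimates. Sections 3 and 4 treat the quadratic and the higher order terms. The theorems are proved in Section 5, with the help of the examples in the Appendix.

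\section{Preliminaries}

In this section all functions of $\zeta$ are nonnegative, and $\check f$ is the inverse Fourier transform of $f$. The first lemma is standard.

\begin{lem}
If $f$ has frequency $N$, then
\begin{equation}\label{str}
\|f\|_{L^2_\xi L^1_\tau}+N^{-1/2}\|\check f\|_{L^\infty}+N^{1/2}\|\check f\|_{L^6}\lesssim\|f\|_* .
\end{equation}
For all $f,g$,
\begin{equation}\label{bil}
\Bigl\|\int_{\zeta_1+\zeta_2=\zeta}|\xi_1^4-\xi_2^4|^{1/2}f(\zeta_1)g(\zeta_2)\Bigr\|_{L^2}\lesssim\|f\|_*\|g\|_* .
\end{equation}
If one of $|\xi|,|\xi_1|,|\xi_2|$ is restricted to be $O(\mu)$, then
\begin{equation}\label{ber}
\|f*g\|_{L^2}\lesssim\mu^{1/2}\|f\|_{L^2}\|g\|_{L^2_\xi L^1_\tau}.
\end{equation}
If $N$ is the largest of the frequencies of $f_1,f_2,f_3$, then
\begin{equation}\label{tri}
\|f_1*f_2*f_3\|_{L^2}\lesssim N^{-3/2}\|f_1\|_*\|f_2\|_*\|f_3\|_* .
\end{equation}
\end{lem}

\begin{proof}
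We can write $\check f=\int e^{it\sigma}U(t)\varphi_\sigma\,d\sigma$ with $\int\|\varphi_\sigma\|_{L^2}d\sigma\lesssim\|f\|_*$. So it suffices to check \eqref{str} and \eqref{bil} for free waves. The first two bounds in \eqref{str} follow from the Cauchy--Schwarz inequality. The third is the estimate $\||\p_x|^{1/2}U(t)\varphi\|_{L^6(\R^2)}\lesssim\|\varphi\|_{L^2}$ of \cite{KPV}; for $N=1$ we interpolate the $L^2$ and $L^\infty$ bounds for $\check f$ instead. For \eqref{bil}, use the change of variables $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^5+\xi_2^5)$. It has Jacobian $5|\xi_1^4-\xi_2^4|$ and is at most two-to-one outside a null set. The inequalities of Young and H\"older give \eqref{ber}. For \eqref{tri}, use the $L^6$ bound if all frequencies are comparable. Otherwise apply \eqref{bil} to the highest and the lowest frequency, and the $L^\infty$ bound to the third function.
\end{proof}

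Let $J(f_1,\dots,f_n)$ be the integral of $\prod f_i(\zeta_i)$ over $\zeta_1+\dots+\zeta_n=0$. On this set $\sum\sigma_i=-\sum\xi_i^5$. The reflection $\zeta\mapsto-\zeta$ preserves all our norms, and we apply it to test functions without comment. Let $N$ be the largest frequency. We call a pair $(i,j)$ \emph{transversal} on a region if $|\xi_i^4-\xi_j^4|\gtrsim N^4$ there. In that case we can insert the factor $N^{-2}|\xi_i^4-\xi_j^4|^{1/2}$, drop the restriction to the region, and use H\"older's inequality in $(t,x)$. By \eqref{bil}, the pair contributes a function with $L^2$ norm $O(N^{-2}\|f_i\|_*\|f_j\|_*)$. The next lemmas combine this with the $L^6$ bound, much as in \cite{IT}.

\begin{lem}\label{five}
Let $5\le n\le8$, and let $f_i$ have frequencies $N=N_1\ge\dots\ge N_n$. Then
\[
J(f_1,\dots,f_n)\lesssim N^{-4}N_4^{1/2}\prod_{i\ge6}N_i^{1/2}\ \prod_{i=1}^n\|f_i\|_* .
\]
\end{lem}

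\begin{proof}
We may assume $N\gg1$. Let $c$ be small. Functions that are not mentioned are put in $L^\infty$.

Suppose $N_4\le cN$. Then $\xi_1+\xi_2+\xi_3=O(cN)$. After splitting the domain and relabelling, $|\xi_1|\ge|\xi_2|\ge|\xi_3|$, and hence $|\xi_3|\le\frac23|\xi_1|$ and $|\xi_2|\ge\frac13|\xi_1|$. So $(1,3)$ and $(2,5)$ are transversal.

Suppose $N_4>cN$, and either $n=5$ or $N_6\le cN$. Five numbers with sum $O(cN)$ cannot all have modulus at least $\frac9{10}$ of the largest one. So among $\xi_1,\dots,\xi_5$ those of largest and smallest modulus form a transversal pair. The other three have size $\sim N$, and we put their functions in $L^6$. This gives $N^{-7/2}\sim N^{-4}N_4^{1/2}$.

If $N_6>cN$, we put six functions in $L^6$.
\end{proof}

\begin{lem}\label{four}
Let $N$ be the largest frequency of $f_1,\dots,f_4$, and let $n_1\ge\dots\ge n_4$ be the numbers $|\xi_i|$ in decreasing order. If
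\[
0\le m\lesssim\min\Bigl\{1,\ \frac{n_1-n_4}N+\Bigl(\frac{\max\jb{\sigma_i}}{N^5}\Bigr)^{1/2}\Bigr\},
\]
then $\int_{\sum\zeta_i=0}m\prod f_i(\zeta_i)\lesssim N^{-4}\prod\|f_i\|_*$.
\end{lem}

\begin{proof}
Let $N\gg1$. If $n_4\ll N$, then $(n_1,n_3)$ and $(n_2,n_4)$ are transversal. So assume that all $n_i\sim N$. For the second term in the bound for $m$, put the function with the largest modulation in $L^2$ and the others in $L^6$. This gives $N^{-5/2}N^{-3/2}$. If three of the $\xi_i$ have the same sign, then $\max|\sigma_i|\gtrsim N^5$ by \eqref{res}, so the second term dominates. Otherwise $n_1+n_4=n_2+n_3$. Then $n_1-n_3=n_2-n_4\ge\frac12(n_1-n_4)$, and
\[
(n_1-n_4)/N\lesssim N^{-4}(n_1^4-n_3^4)^{1/2}(n_2^4-n_4^4)^{1/2}.
\]
Now apply \eqref{bil} twice.
\end{proof}

\begin{lem}\label{low}
Let $f_1,f_2,f_3$ have frequencies $N=N_1\ge N_2\ge N_3\gg1$. Let $f,g$ be supported in $|\xi|\lesssim\mu$, where $\mu\ll N_3$. Suppose that all five functions have $\|\cdot\|_*\le1$. Then for $w=f$ and for $w=\mu^{-1/2}f*g$,
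\[
J(f_1,f_2,f_3,w)\lesssim N_3^{-1/2}N^{-11/4}\mu^{1/4}\min\{N^{-1},\mu^{1/4}\}.
\]
\end{lem}

\begin{proof}
We may assume $N_2\sim N$. By \eqref{res}, $|\Phi(\xi_1,\xi_2,\xi_3)|\sim N_3N^4\gg\mu^5$. Hence one of the four or five functions can be restricted to $|\sigma|\gtrsim N_3N^4$, where its $L^2$ norm is $O(N_3^{-1/2}N^{-2})$. In the second case we may assume by symmetry that this function is not $g$, and we use $\|\check g\|_{L^\infty}\lesssim\mu^{1/2}$. It remains to bound the product of the other three functions in $L^2$ by $B=N^{-3/4}\mu^{1/4}\min\{N^{-1},\mu^{1/4}\}$.

If they are $f$ and two functions $f_i,f_j$ of frequency $\sim N$, then \eqref{str}--\eqref{ber} give
\[
\|\check f\check f_i\check f_j\|_{L^2}\le\|\check f\check f_i\|_{L^2}^{1/2}\|\check f\|_{L^\infty}^{1/2}\|\check f_i\|_{L^6}^{1/2}\|\check f_j\|_{L^6}\lesssim B .
\]
If they are $f,f_i,f_3$ with $N_3\ll N$, then $(i,3)$ is transversal and we get $N^{-2}\mu^{1/2}\le B$. If they are $f_1,f_2,f_3$, then only output frequencies $O(\mu)$ matter. The largest and the smallest frequency form a transversal pair, and \eqref{ber} gives $N^{-2}\mu^{1/2}$ again.
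\end{proof}

Finally, we recall the linear estimates \cite{GTV}. For $1/2<b\le1$ we have $X^{s,a,b}\subset\cC^{s,a}$ and
\begin{equation}\label{lin}
\|\psi U(t)\varphi\|_{X^{s,a,1}}\lesssim\|\varphi\|_{H^{s,a}},\qquad\|\cI G\|_{X^{s,a,b}}\lesssim\|G\|_{X^{s,a,b-1}}.
\end{equation}

\section{Proof of the bilinear estimates}

\begin{prop}\label{quad}
Let $\|v\|_{W^s}\le1$. Then
\begin{align*}
\|F_2(v)\|_{X^{s,-4/9,-1/3}}+\|R(v,v)\|_{\cC^{s,-4/9}}&\lesssim1\quad\text{in case {\rm(A)}},\\
\|F_2(v)\|_{X^{s,-3/2,-1/2+\e}}+\|R(v,v)\|_{\cC^{s,-3/2}}&\lesssim1\quad\text{in case {\rm(B)}}.
\end{align*}
\end{prop}

\begin{proof}
We only use the absolute values of $\widehat v$ and of the symbols. Since $\jb\xi\lesssim\jb{\xi_1}\jb{\xi_2}$, we may take $s=-1$ in (A) and $s=-11/8$ in (B).

We estimate $F_2$ by duality, and split the test function $f_0$ and the inputs $f_1,f_2$ into dyadic blocks. Let $L_0,L_1,L_2$ be their modulations, and let $L'\le L''\le\Lambda$ be the same numbers in increasing order. An input carries at least the weight $L_i^b$, where $b=2/3$ in (A) and $b=1/2-\e$ in (B). The test function carries $L_0^{1/3}$ in (A) and $L_0^{1/2-\e}$ in (B). Let $N$ be the largest frequency and $\mu\sim\min\{|\xi|,|\xi_1|,|\xi_2|\}$. For $\|f_i\|_{L^2}=1$ and $J=J(f_0,f_1,f_2)$, \eqref{ber} gives
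\begin{equation}\label{b1}
J\lesssim\mu^{1/2}L'^{1/2}.
\end{equation}
This settles $N\sim1$, because the symbol is $O(|\xi|)$ in (A) and $O(|\xi|^3)$ in (B).

Let $N\gg1$ and $\omega=\mu N^4$. Then $|\Omega|\sim\omega$ and $\Lambda\gtrsim\jb\omega$. If $\mu\le N/100$, then \eqref{bil} gives the familiar block estimates (compare \cite{Ta,CLMW})
\begin{align}
J&\lesssim N^{-2}(L'L'')^{1/2}&&\text{if a function of frequency $\sim N$ has modulation $\sim\Lambda$},\label{b2}\\
J&\lesssim\mu^{-1/2}N^{-3/2}(L'L'')^{1/2}&&\text{in general}.\label{b3}
\end{align}

(I) \emph{An input has $|\xi_i|<1$.} The symbol is $O(N^3)$, and the Sobolev weights of the two high frequency functions cancel. The low input has weight at least $\min\{\mu^{-1/4}L,\mu^{-d}L^b\}$, where $d=4/9$ in (A) and $d=1$ in (B).

Suppose that a high frequency function has modulation $\Lambda$. The product of the three weights is then $\gtrsim\mu^{-1/4}\Lambda^{1/3}(L'L'')^{1/2}$. By \eqref{b2} the block contributes $N\mu^{1/4}\Lambda^{-1/3}=\omega^{1/4}\Lambda^{-1/3}$.

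Suppose that the low input has modulation $\Lambda$. If its weight is $\mu^{-1/4}\Lambda$, then \eqref{b1} gives $\omega^{3/4}\Lambda^{-1}$. If its weight is $\mu^{-d}\Lambda^b$, we combine \eqref{b1} and \eqref{b3} into
\[
J\lesssim\mu^{1/2-\theta}N^{-3\theta/2}L'^{1/2}L''^{\theta/2},
\]
with $\theta=1/4$ in (A) and $\theta=3/4$ in (B). The other two weights absorb $L'^{1/2}L''^{\theta/2}$. The contribution is
\[
N^{21/8}\mu^{25/36}\Lambda^{-2/3}\le\omega^{21/32}\Lambda^{-2/3}\ \text{ in (A)},\qquad
N^{15/8}\mu^{3/4}\Lambda^{-b}\le\omega^{15/32}\Lambda^{-1/2+\e}\ \text{ in (B)}.
\]
Each of these bounds has the form $\omega^\alpha\Lambda^{-\alpha'}$ with $0<\alpha<\alpha'$. As $\Lambda\gtrsim\jb\omega$, they can be summed over $\mu$ and the modulations, uniformly in $N$. We sum over $N$ by the Cauchy--Schwarz inequality.

\smallskip
(II) \emph{$|\xi_1|,|\xi_2|\ge1$ and $|\sigma|<|\Omega|/2$.} Now $L_0\lesssim\jb\omega$, and we may assume $L_1\sim\Lambda$. The sum over the modulations of $(L_0L_2)^{1/2}$, divided by the three modulation weights, is
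\begin{equation}\label{sum}
\lesssim\omega^{-1/2}\ \text{ in (A)},\qquad\lesssim\omega^{-1/2}N^{15\e}\ \text{ in (B)}.
\end{equation}

(IIa) Let $|\xi|\sim\mu\le N/100$. In (A), the symbol times the frequency weights is $O(\min\{\mu,1\}^{5/9}N^4)$. By \eqref{b2} and \eqref{sum} we get $\min\{\mu,1\}^{5/9}\mu^{-1/2}$. This is summable in $\mu$, and we sum in $N$ by the Cauchy--Schwarz inequality. In (B) we have $|q|\lesssim\xi^2$, so the corresponding factor is $\mu^{3/2}\jb\mu^{1/8}N^{11/4}$. We get $\mu\jb\mu^{1/8}N^{-5/4+15\e}$, whose sum over $\mu$ is $O(N^{-1/8+15\e})$.

(IIb) Let an input have size $\mu$, with $1\lesssim\mu\le N/100$. The factor is $N^3\mu^{-s}$. By \eqref{b3} and \eqref{sum} we get $\mu^{-s-1}N^{-1/2+15\e}\lesssim N^{-1/8+15\e}$.

(IIc) Let $\mu>N/100$, so that $\Lambda\gtrsim N^5$. In (A) the factor is $N^4$. Interpolation between $L^2$ and $L^6$ gives
\[
J\lesssim\|\check f_2\|_{L^6}\|\check f_0\|_{L^3}\lesssim N^{-3/4}L_2^{1/2}L_0^{1/4}.
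\]
The total is $N^{13/4}N^{-10/3}=N^{-1/12}$. In (B) we write $|\widehat v|\lesssim\Lambda^{-1}|\widehat{\cL v}|$ for the first input and use the $Y^s$ norm. The Sobolev weights of $f_0$ and $f_2$ cancel, so the block contributes $N^3\Lambda^{-1}N^{15/8}(L_0L_2)^\e$. The sum over the modulations is $O(N^{-1/8+10\e})$.

\smallskip
(III) \emph{Estimate for $R$.} It suffices to bound $h(\xi)=\int|\widehat R|\,d\tau$ in the weighted $L^2$ space; continuity in time follows by dominated convergence. In (A), \eqref{rho} gives $h\lesssim\|\jb\xi^{-1}\widehat v\|_{L^2_\xi L^1_\tau}^2\lesssim1$, and the weight $\jb\xi^{-5/9}|\xi|^{-4/9}$ is in $L^2$.

In (B), $\jb\xi^s\widehat v$ is bounded in $L^2_\xi L_\tau^{1/(1-2\e)}$. With $N\sim\max|\xi_i|$,
\[
\|\rho\|_{L_\tau^{1/(4\e)}}\lesssim|\rho_0||\Omega|^{4\e}\lesssim\frac{\xi^2N^{-2+20\e}}{\jb{\xi_1}\jb{\xi_2}}\lesssim\xi^2\jb\xi^{-5/4+20\e}\jb{\xi_1}^s\jb{\xi_2}^s .
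\]
The inequalities of H\"older and Young in $\tau$, and that of Cauchy--Schwarz in $\xi_1$, give $h\lesssim\xi^2\jb\xi^{-5/4+20\e}$. Hence $\jb\xi^{1/8}|\xi|^{-3/2}h\lesssim\jb\xi^{-5/8+20\e}\in L^2$.
\end{proof}

\section{Proof of the multilinear estimates}

Throughout this section $\|v\|_{W^s}\le1$ and $p=\jb\xi^{-1}|\widehat v|$. Let $N$ be the largest input frequency. By \eqref{rho}, for $3\le k\le6$,
\begin{equation}\label{mk}
|\xi|^{-1}|\widehat{F_k}(\zeta)|\le\int_{\sum\zeta_i=\zeta}m_k\prod_{i=1}^kp(\zeta_i),\qquad m_k\lesssim N^{6-k}.
\end{equation}
After duality and dyadic decomposition we have to estimate the blocks
\[
\cJ=\int m_k\,f_1(\zeta_1)\cdots f_k(\zeta_k)\,w(\zeta_1+\dots+\zeta_k).
\]
Here $f_i$ is the piece of $p$ with frequency $N_i$ and modulation $L_i$, and the output has frequency $M\lesssim N$. The test function $w$ is either a piece of modulation $L_0$ or, for the $Y^s$ norm, $M^{-1/2}f*g$ with $f,g$ also split by modulation.

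\emph{Reduction to modulations $O(N^{100})$.} Suppose that the largest modulation is $\Lambda\gg N^{100}$. Then two functions have modulation $\sim\Lambda$. Put these in $L^2$ and the others in $L^\infty$. This gives $N^3\Lambda^{-1}$ times the product of the norms $\|\cdot\|_*$. The symbol and the Sobolev weights cost at most $N^7$, and the modulation weights cost at most $\Lambda^{1/6}$. So the block is $O(\Lambda^{-1/2})$, and all such blocks can be summed. For each $N$, only $O((\log2N)^{16})$ blocks remain. It is therefore enough to bound each of them by a negative power of $N$.

\begin{prop}\label{higherA}
In case {\rm(A)}, $\|F_k(v)\|_{X^{s,-1,-1/3}}\lesssim1$ for $3\le k\le6$.
\end{prop}

\begin{proof}
Except in step (III), we may take $s=-1$. Then $\|f_i\|_{L^2}\lesssim L_i^{-2/3}$ and $\|w\|_{L^2}\le L_0^{-1/3}$. Since $L_0\lesssim N^5\prod L_i$, we have $\|w\|_*\prod\|f_i\|_*\lesssim N^{5/6}$. So the bound
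\begin{equation}\label{good}
\cJ\lesssim N^{-1}\|w\|_*\prod\|f_i\|_*
\end{equation}
is sufficient. For $k\ge4$ it follows from Lemma \ref{five}, which gives the factor $N^{6-k}N^{(k-11)/2}\le N^{-3/2}$.

Let $k=3$, and let $n_1\ge\dots\ge n_4$ be the moduli of $\xi_1,\xi_2,\xi_3,\xi$. Outside $\Pi=\{n_1\ge10,\ n_4\ge\frac9{10}n_1\}$, Lemma \ref{four} gives \eqref{good}. On $\Pi$ we may assume that $\xi_1,\xi_2,-\xi_3,\xi$ have the same sign. We write
\[
\Gamma=\frac\kappa{45}+\Bigl(\Gamma_0-\frac\kappa{45}\Bigr)+(\Gamma-\Gamma_0).
\]
For each part, $m_3$ is bounded by $N^3$ times its absolute value.

(I) By \eqref{null}, $|\Gamma_0-\kappa/45|\lesssim(n_1-n_4)/N$. By \eqref{rho}, the term $(i,j)=(1,2)$ of $\Gamma-\Gamma_0$ is $O(\min\{1,N^{-5}\max|\sigma_i|\})$. For both, Lemma \ref{four} gives \eqref{good}.

(II) Consider the term $(1,3)$ of $\Gamma-\Gamma_0$; the term $(2,3)$ is symmetric. Let $|\xi_1+\xi_3|=|\xi-\xi_2|\sim\mu$. By \eqref{rho} this term is $O((L_1+L_3)^{2/3}(\mu N^4)^{-2/3})$. On this region \eqref{ber} gives $(L_1+L_3)^{2/3}\|f_1*f_3\|_{L^2}\lesssim\mu^{1/2}$. Also $|\xi^4-\xi_2^4|\sim\mu N^3$. So \eqref{ber}, and the geometric mean of \eqref{bil} and \eqref{ber}, bound the convolution of $f_2$ and $w$ in $L^2$ by
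\[
\mu^{1/2}\min\{1,(\mu N^{3/2})^{-1/2}\}\,\|f_2\|_*\,L_0^{1/4}\|w\|_{L^2}.
\]
The total is
\[
\sum_\mu(N\mu)^{1/3}\min\{1,(\mu N^{3/2})^{-1/2}\}\lesssim N^{-1/6}.
\]

(III) The constant term is present only if $\kappa\ne0$, and then $s\ge-1/4$. We do not split it by modulation. By \eqref{tri}, its norm in $L^2_tH^s$ at frequency $N$ is bounded by $N^{1+s}N^{-3/2}N^{-3s}\lesssim1$ times the norms of the three pieces of $v$. All frequencies are comparable, so we can sum in $N$.
\end{proof}

In case (B) we split the Fourier support so that $v=v'+v''$, with $v'$ bounded in $X^{s,0,1/2+\e}$ and $v''$ bounded in $X^{s+3/8,0,1/2-\e}$. Let $v_N$ be the piece of $v$ of frequency $N$, and let $P_{\le K}$ be the projection on $\jb\xi\le K$. With a small $c>0$, put
\[
F^\flat(v)=3c_1\sum_{N_1,N_2}\p_xP_{\le c\max\{N_1,N_2\}}\bigl(v_{N_1}v_{N_2}R(v,v)\bigr).
\]
This is the part of $F_4$ that is responsible for the exponent $-11/8$.

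\begin{prop}\label{higherB}
In case {\rm(B)} the following hold.

\noindent{\rm(i)} $F_3(v)$, $F_4(v)-F^\flat(v')$, $F_5(v)$ and $F_6(v)$ are bounded in $X^{s,-1,-1/2+\e}$.

\noindent{\rm(ii)} $F_2(v),\dots,F_6(v)$ are bounded in $Y^s$.

\noindent{\rm(iii)} $\cI F^\flat(v')$ is bounded in $X^{s+3/8,-1,1/2-\e}\cap\cC^{s,-1}$.
\end{prop}

\begin{proof}
Additional derivatives can be put on an input of highest frequency, so let $s=-11/8$. For (i) and (ii), order the inputs so that $N=N_1\ge\dots\ge N_k$. When all modulations are $O(N^{100})$, replacing the weights $L^{1/2-\e}$ by $L^{1/2}$ costs at most $N^{700\e}$. So we may assume $\|f_i\|_*\le N_i^{3/8}$, and $\|f_i\|_*\le1$ for a piece of $v''$. We may also assume that $w=f$ or $w=M^{-1/2}f*g$, where $f,g$ have frequency $O(M)$ and $\|f\|_*,\|g\|_*\le1$. For every term except $F^\flat(v')$ we show
\begin{equation}\label{goalB}
M^{-3/8}\cJ\lesssim N^{-1/8}.
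\end{equation}
The first choice of $w$ gives (i), and the second gives (ii).

\smallskip
(I) \emph{$k\ge4$.} For both choices of $w$, Lemma \ref{five} gives $J(f_1,\dots,f_k,w)\lesssim N^{(k-11)/2}\prod\|f_i\|_*$. For the second choice we apply it to $k+2$ functions, the smallest frequency being $O(M)$. Hence
\begin{equation}\label{k4}
M^{-3/8}\cJ\lesssim N^{(4-k)/8}M^{-3/8}\prod_{i=1}^k(N_i/N)^{3/8}.
\end{equation}
This proves \eqref{goalB} for $k=5,6$. Since $\beta=0$, the term $F_4-F^\flat$ has $m_4\lesssim M^2$. This gives an extra factor $(M/N)^2$, and the bound becomes $N^{-3/8}$. Each term of $F^\flat(v)-F^\flat(v')$ has an input from $v''$. This gives an extra factor $N_i^{-3/8}$, and again the bound is $N^{-3/8}$.

For $F^\flat(v')$ we do not split by modulation. Then $\|f_i\|_*\le N_i^{3/8}d_{N_i}$ with $\sum d_N^2\lesssim1$, and $N_1\sim N_2$. So \eqref{k4} holds with the extra factor $d_{N_1}d_{N_2}$ and can be summed over the $N_i$. This is the $Y^s$ bound for this term.

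\smallskip
(II) \emph{$k=3$.} Since $\beta=0$,
\begin{equation}\label{m3}
m_3\lesssim N_1N_2N_3+M^2N\lesssim N^2\max\{N_3,M\}.
\end{equation}
If $M\ll N_3$, Lemma \ref{low} gives $M^{-3/8}\cJ\lesssim N^{-1}N_3^{7/8}M^{-1/8}\le N^{-1/8}$.

If $M\gtrsim N_3$, then $M^{-3/8}\prod\|f_i\|_*\lesssim N^{3/4}$, so it suffices to show $\cJ\lesssim N^{-1}\prod\|f_i\|_*$. For $w=M^{-1/2}f*g$, Lemma \ref{five} and \eqref{m3} give the factor $N^2M\cdot M^{-1/2}N^{-7/2}\lesssim N^{-1}$. For $w=f$ this is \eqref{good}, which we proved above for all parts except those in steps (II) and (III) of Proposition \ref{higherA}. The part in step (III) is absent, since $\kappa=0$. In the notation of step (II), $\beta=0$ gives
\[
N^2|\rho_0(\xi_1,\xi_3)|\lesssim(\xi_1+\xi_3)^2/N^2\lesssim(n_1-n_4)/N .
\]
So Lemma \ref{four} now covers that part as well.

\smallskip
(III) \emph{$k=2$ and $w=M^{-1/2}f*g$.} The first inequality in \eqref{mk} holds with $m_2\lesssim M^2N^21_{E^c}$. We claim that Lemma \ref{four} applies to $f_1,f_2,f,g$ with $m=1_{E^c}$. This is clear unless $N\gg1$ and all four frequencies are $\sim N$. In that case $M\sim N$ and $|\Omega(\xi_1,\xi_2)|\sim N^5$, so on $E^c$ an input has modulation $\gtrsim N^5$. This proves the claim. Therefore
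\[
M^{-3/8}\cJ\lesssim M^{-7/8}M^2N^2N^{-4}N^{3/4}\lesssim N^{-1/8}.
\]

(IV) \emph{Proof of {\rm(iii)}.} Consider a piece $\p_xP_{\le cN_1}(v'_{N_1}H)$ of $F^\flat(v')$, where $N_1\ge N_2$ and $H=v'_{N_2}R(v'_{N_3},v'_{N_4})$. Let $N=\max N_i$. Two of the $N_i$ are $\sim N$, so $\max\{N_2,N_3,N_4\}\sim N$. By \eqref{rho} and \eqref{tri},
\[
\|H\|_{L^2}\lesssim N_2N^{-3/2}\prod_{i=2}^4N_i^{3/8}d_{N_i}.
\]
The proof of \eqref{bil} shows that $\|v'_{N_1}U(t)P_{\le cN_1}\varphi\|_{L^2(\R^2)}\lesssim N_1^{-5/8}d_{N_1}\|\varphi\|_{L^2}$. Let
\[
G(t)=\int_0^tU(-t')\p_xP_{\le cN_1}(v'_{N_1}H)\,dt'.
\]
Since $\|\p_x\varphi\|_{H^{-1,-1}}\sim\|\varphi\|_{L^2}$, duality gives
\[
\|G(t_2)-G(t_1)\|_{H^{-1,-1}}\lesssim N_1^{-5/8}d_{N_1}\|H\|_{L^2([t_1,t_2]\times\R)}.
\]
Put $B=\prod_{i=1}^4(N_i/N)^{3/8}d_{N_i}$. Then $G$ is continuous with values in $H^{-1,-1}$, its norm is $O(B)$, and $\int\|G(t+h)-G(t)\|^2dt\lesssim B^2|h|$ by Fubini's theorem. Hence $\psi G$ has norm $O(B)$ in $H^{1/2-\e}(\R;H^{-1,-1})$. Equivalently, $\psi U(t)G$ has norm $O(B)$ in $X^{-1,-1,1/2-\e}$. Since two of the $N_i$ are $\sim N$, the sum of $B$ over all pieces is $O(1)$.
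\end{proof}

The weight $|\xi|^a$ will be recovered after the fixed point argument. This is why the endpoint in \eqref{kato} causes no difficulty. Put
\[
\Xi(v)(t)=R(v,v)(t)-U(t)R(v,v)(0)-\int_0^tU(t-t')F(v)\,dt'.
\]

\begin{prop}\label{weight}
If $(s,a)\in\Sigma$, then $\Xi$ is a bounded polynomial map from $W^s$ to $C([0,1];H^{s,a})$.
\end{prop}

\begin{proof}
By the previous three propositions, only $|\xi|\le1$ remains to be considered. There the Duhamel integral of a function $G$ is bounded in $C([0,1];H^{s,a})$ by the $L^2$ norm of $|\xi|^a\int|\widehat G|\jb\sigma^{-1}d\tau$. So we use test functions $w=\phi(\xi)\jb\sigma^{-1}$, where $\|\phi\|_{L^2}=1$ and $\phi$ is supported in $|\xi|\sim\mu\le1$. The piece of $w$ of modulation $L_0$ has $L^2$ norm $O(L_0^{-1/2})$. At least two inputs have frequency $\sim N$. We again write $\omega=\mu N^4$.

\smallskip
(I) \emph{Case {\rm(A)}, quadratic part.} This part equals $-\int_0^tU(t-t')\p_xQ(v,v)\,dt'$. Let $f_1,f_2$ have frequency $\sim N$ and $\|\jb\sigma^{2/3}f_i\|_{L^2}\le1$. We claim that
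\[
J(f_1,f_2,w)\lesssim\mu^{1/2}\jb\omega^{-1}.
\]
Where $\jb\sigma\gtrsim\jb\omega$, this follows from $\|f_1*f_2\|_{L^\infty_\xi L^1_\tau}\lesssim1$. Elsewhere $\omega\gg1$, and an input has the largest modulation $\Lambda\gtrsim\omega$. Then \eqref{b2} gives $N^{-2}\sum_\Lambda\Lambda^{-2/3}\log\Lambda\lesssim N^{-2}\omega^{-1/2}=\mu^{1/2}\omega^{-1}$. This proves the claim.

By the Cauchy--Schwarz inequality in $N$, it now suffices to check that
\[
\bigl\|\mu^{a+3/2}(|\beta|N^2+\mu^2)\jb{\mu N^4}^{-1}\bigr\|_{\ell^2(\mu\le1)}\lesssim N^{2s}.
\]
If $\beta\ne0$, the left side is $O(N^{-4a-4})$ for $-3/2<a<-1/2$. It is $O(N^{-2}\sqrt{\log2N})$ for $a=-1/2$, and $O(N^{-2})$ for $a>-1/2$. If $\beta=0$ and $a>-7/2$, it is $O(N^{-4a-14}+N^{-3})$. In each case \eqref{table} gives the required bound.

\smallskip
(II) \emph{Case {\rm(A)}, $k\ge3$.} If $a\ge-1$, we use Proposition \ref{higherA}. If $a<-1$, then $s\ge-1/4$ by \eqref{table}. Split $p$ by frequency only. On $|\xi|\le1$ we have
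\[
N^{6-k}\|f_1*\dots*f_k\|_{L^\infty_\xi L^2_\tau}\lesssim N\prod\|f_i\|_*\lesssim N^{-1/2}.
\]
For the first inequality we use $\|h*f\|_{L^\infty_\xi L^2_\tau}\le\|h\|_{L^2}\|f\|_{L^2_\xi L^1_\tau}$. If $k=3$, $h$ comes from a transversal pair. If $k\ge4$, we estimate $h$ by \eqref{tri} and the $L^\infty$ bound. The second inequality holds because two inputs satisfy $\|f_i\|_*\lesssim N^{-3/4}$. Hence $\int|\widehat{F_k}|\jb\sigma^{-1}d\tau\lesssim|\xi|$, which suffices for $a>-3/2$. If $\beta=c_1=0$, then $m_k\lesssim\xi^2N^{4-k}$. The bound improves to $|\xi|^3$, which suffices for $a>-7/2$.

\smallskip
(III) \emph{Case {\rm(B)}.} Proposition \ref{quad} covers the quadratic part, and Proposition \ref{higherB} covers $a\ge-1$. So let $k\ge3$ and $-3/2<a<-1$. We may lower $s$ to $-a-19/8$. Put $\gamma=-1-s=a+11/8\in(-1/8,3/8)$, so that the input $f_i$ costs $N_i^\gamma$. Let $N=N_1\ge\dots\ge N_k$. We estimate $\sum_\mu\mu^{a+1}\cJ$.

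If $f$ has frequency $\sim N$, then summing \eqref{bil} and \eqref{ber} over the modulations of $w$ gives
\[
\|w*f\|_{L^2}\lesssim h_\mu\|f\|_*,\qquad h_\mu=\min\{\mu^{1/2},N^{-2}\log(2+\omega)\}.
\]
Moreover $\sum_\mu\mu^{a+1}h_\mu\lesssim N^{-4a-6}=N^{-1/2-4\gamma}$.

Let $k=4$. In the proof of Lemma \ref{five} with $n=5$, the function $w$ is paired with a function of frequency $\sim N$. So $J\lesssim h_\mu N^{-2}N_4^{1/2}\prod\|f_i\|_*$. If all inputs come from $v'$, we do not split by modulation, and obtain
\[
\sum_\mu\mu^{a+1}\cJ\lesssim(N_4/N)^{1/2}\prod_{i=1}^4(N_i/N)^\gamma d_{N_i}\lesssim(N_4/N)^{1/4}d_{N_1}d_{N_2}.
\]
This is summable.

For all other terms we reduce to modulations $O(N^{100})$. The discarded blocks carry the factor $\mu^{1/2}$, by the $L^\infty$ bound for $\check w$ or by \eqref{ber}, so they can also be summed in $\mu$. The reduction costs $N^{700\e}$ and a power of $\log 2N$. Up to this loss, the bounds for $\sum_\mu\mu^{a+1}\cJ$ are as follows.

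If $k=4$ and an input comes from $v''$, we gain $N_4^{-3/8}$ in the last display and get $N^{-1/4}$.

If $k=5,6$, the proof of Lemma \ref{five} puts $\check w$ in $L^\infty$. So $\cJ\lesssim\mu^{1/2}N^{6-k}N^{(k-12)/2}N^{3k/8}$, and we get $N^{-k/8}$.

If $k=3$ and $N_3\sim1$, then \eqref{m3} and two bilinear estimates give $\cJ\lesssim h_\mu N^{2\gamma}$. We get $N^{-1/2-2\gamma}\le N^{-1/4}$.

If $k=3$ and $N_3\gg1$, then \eqref{m3} and Lemma \ref{low} give
\[
N^{-1/4+3\gamma}\sum_\mu\mu^{a+5/4}\min\{N^{-1},\mu^{1/4}\}\lesssim N^{-5/4+3\gamma}\log N+N^{-3/4-\gamma}\lesssim N^{-1/8}\log N.
\]
All of these are negative powers of $N$, and the proof is complete.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{main}]
Propositions \ref{quad}, \ref{higherA} and \ref{higherB}, together with \eqref{lin}, give everything except the bound for $\cL\cI F_k$ in $Y^s$ in case (B). We have
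\[
\cL\cI F_k=\psi F_k+\psi'(t)\int_0^tU(t-t')F_k\,dt'.
\]
Multiplication by $\psi$ is bounded on $Y^s$, because convolution in $\tau$ with $|\widehat\psi|$ is bounded in the norm $\|\cdot\|_*$. So Proposition \ref{higherB}(ii) controls the first term. Since $\|f*g\|_{L^2}\lesssim M^{1/2}$, we have $\|G\|_{Y^s}\lesssim\|G\|_{L^2_tH^s}$. This controls the second term, by the estimates already proved with $\psi'$ in place of $\psi$.
\end{proof}

The same argument shows that $\|\psi U(t)\varphi\|_{W^s}\lesssim\|\varphi\|_{H^{s,-1/4}}$.

\begin{proof}[Proof of Theorem \ref{well}]
\emph{Existence.} The equation is invariant under $u_\lambda(t,x)=\lambda^{-2}u(\lambda^{-5}t,\lambda^{-1}x)$. This scaling acts as an isomorphism on each $H^{s,a}$. For $\lambda\ge1$ and $s\ge-11/8$,
\[
\|u_\lambda(0)\|_{H^{s,-1/4}}\le\lambda^{-1/8}\|u_0\|_{H^{s,-1/4}}\le\lambda^{-1/8}\|u_0\|_{H^{s,a}}.
\]
So it suffices to work on $[0,1]$ with data that are small in $H^{s,-1/4}$. By Proposition \ref{main}, the polynomial map
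\[
v\mapsto\psi U(t)\bigl(u_0-R(v,v)(0)\bigr)-\cI F(v)
\]
is a contraction on a small ball of $W^s$. Its fixed point $v$ depends analytically on $u_0\in H^{s,-1/4}$. On $[0,1]$ we put
\[
S(u_0)=u=v+R(v,v)=U(t)u_0+\Xi(v).
\]
By Proposition \ref{weight}, $S$ is analytic as a map from $H^{s,a}$ to $C([0,1];H^{s,a})$.

Let $u_0$ be smooth. Then $y\mapsto u_0(\cdot+y)$ is a $C^\infty$ curve in $H^{s,-1/4}$. The maps $u_0\mapsto v$ and $u_0\mapsto R(v,v)$ are analytic and commute with translations. Hence all $x$-derivatives of $v$ lie in $W^s$, and those of $R(v,v)$ lie in $\cC^{s,-1/4}$. The identity $F(v)=\cL R+\cN(u)$ therefore holds with ordinary products, and $u$ is a smooth solution of \eqref{eq}.

\emph{Uniqueness.} We use the space $W^5$ of case (A), which is available for all coefficients. We claim that $\cN$ is a bounded polynomial map from $W^5$ to $X^{5,-4/9,-1/3}$. For the cubic term this follows from \eqref{tri}. For the quadratic term on $E^c$ it is Proposition \ref{quad}. On $E$, inputs of comparable frequency give the factor $N^3N^{1/2}N^{-5}$ by \eqref{ber}. For the other inputs $|\sigma|\gtrsim N^4$, and \eqref{bil} gives $N^3N^{-4/3}N^{-2}$. This proves the claim.

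Now let $u,\tilde u$ be smooth solutions with the same datum. After rescaling, both are as small as we like in $C([0,1];H^{8,-1/4})$. By the equation and \eqref{lin} with $b=1$, they are restrictions to $[0,1]$ of small elements of $X^{5,-1/4,1}\subset W^5$. By the claim and \eqref{lin}, the norm of $u-\tilde u$ in the space of restrictions of $W^5$ is at most half of itself. So $u=\tilde u$ for a short time, and by continuation on their common interval.

Uniqueness shows that smooth real data give real solutions. The remaining assertions follow because smooth data are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
For $\varphi\in\cD$ define $A_1=U(t)\varphi$ and
\[
A_k=-\int_0^tU(t-t')\p_x\Bigl(\sum_{i+j=k}Q(A_i,A_j)+c_1\sum_{i+j+l=k}A_iA_jA_l\Bigr)dt'.
\]
The point $(0,-1/4)$ always lies in $\Sigma$. We apply Theorem \ref{well} in $H^{0,-1/4}$ on finitely many consecutive intervals. This shows that the set of $z\in\mathbb C$ for which $z\varphi$ has a smooth solution $u_z$ on $[0,T]$ is open, and that $z\mapsto u_z\in C([0,T];H^{0,-1/4})$ is holomorphic there. Its Taylor series at $0$ is $\sum z^kA_k$.

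Suppose that (i) fails, and let $\|\varphi\|_{H^{s,a}}=r/2$. Then $u_z$ exists for $|z|<2$, and
\[
A_k(t)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}u_{e^{i\theta}}(t)\,d\theta .
\]
Hence $\|A_k(t)\|_{H^{s,a}}\le K$. By homogeneity and polarization, the associated symmetric multilinear maps satisfy
\begin{equation}\label{Ak}
\sup_{0\le t\le T}\|A_k(\varphi_1,\dots,\varphi_k)(t)\|_{H^{s,a}}\lesssim\prod\|\varphi_i\|_{H^{s,a}},\qquad\varphi_i\in\cD,\quad k=2,3,4.
\end{equation}
If (ii) fails, differentiation at $0$ gives \eqref{Ak} for real $\varphi_i$. Taking real and imaginary parts, we get it for all $\varphi_i\in\cD$.

The examples in the Appendix show that \eqref{Ak} forces every condition in the definition of $\Sigma$. Note here that $\beta=\kappa=0$ implies $c_1\ne0$. This contradicts $(s,a)\notin\Sigma$.
\end{proof}

\section{Appendix}

We derive the necessary conditions for \eqref{Ak}. Testing Picard iterates in this way goes back to \cite{Bo97,MST}. The data in Examples 1, 2 and 5 are essentially those of \cite{Ka}. Write
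\[
\widehat{A_k}(t,\xi)=e^{it\xi^5}\int_{\sum\xi_i=\xi}\alpha_k\prod\widehat{\varphi_i}(\xi_i)
\]
with $\alpha_k$ symmetric. The recursion gives
\begin{align}
\alpha_2&=-i\xi q\int_0^te^{it'\Omega}dt'=\rho_0(e^{it\Omega}-1),\label{a2}\\
\alpha_3&=-i\xi\int_0^t\Bigl(\Gamma_0e^{it'\Phi}-\tfrac23\sum_{i<j}q(\xi_l,\xi_i+\xi_j)\rho_0(\xi_i,\xi_j)e^{it'\Omega(\xi_l,\xi_i+\xi_j)}\Bigr)dt'.\label{a3}
\end{align}
In each example $\widehat{\varphi_i}$ is the characteristic function of an interval $I_i$, and $N\to\infty$. The \emph{ratio} is the left side of \eqref{Ak} divided by the right side. Unless stated otherwise, $t$ is small and fixed.

\medskip\noindent\textbf{Example 1.} (\emph{low $\times$ high $\to$ high}) Let $\delta=N^{-4}$, $I_1=[\delta,2\delta]$ and $I_2=[N,N+\delta]$. Then $|\Omega|\lesssim1$, so $\alpha_2$ has size $N^3$ and nearly constant argument. The ratio is $\gtrsim N^3\delta^{1/2-a}=N^{1+4a}$. Hence $a\le-1/4$.

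\medskip\noindent\textbf{Example 2.} (\emph{high $\times$ high $\to$ very low}) Let $\delta=N^{-4}$ and $I_1=-I_2=[N,N+\delta]$. On $|\xi|\le\delta/2$ we have $|\widehat{A_2}|\sim\delta|\xi|N^2$ if $\beta\ne0$, and $|\widehat{A_2}|\sim\delta|\xi|^3$ if $\beta=0$.

If $\beta\ne0$, finiteness of the norm requires $a>-3/2$. The ratio is then $\gtrsim N^{-4a-4-2s}$, so $s\ge-2a-2$. If $\beta=0$, finiteness requires $a>-7/2$. The ratio is then $\gtrsim N^{-4a-14-2s}$, so $s\ge-2a-7$.

\medskip\noindent\textbf{Example 3.} (\emph{high $\times$ high $\to$ low}) Let $\beta\ne0$ and $I_1=-I_2=[N,N+1]$. For $N^{-3}\le|\xi|\le1/2$ we have $|\Omega|\gtrsim N$. By \eqref{a2}, the average of $\alpha_2$ over $0\le t\le T$ is $-\frac15\beta N^{-2}(1+o(1))$. The ratio is therefore
\[
\gtrsim N^{-2-2s}\||\xi|^a\|_{L^2(N^{-3}\le|\xi|\le1/2)}.
\]
Hence $s\ge-1$ and $(s,a)\ne(-1,-1/2)$.

\medskip\noindent\textbf{Example 4.} (\emph{cubic term near $\xi=0$}) Let $\beta=0$, $c_1\ne0$, $I_1=I_2=[1,2]$ and $I_3=[-4,-2]$. By \eqref{a3}, $\alpha_3=-ic_1\xi\int_0^te^{it'\Phi}dt'+O(|\xi|^3)$. So $|\widehat{A_3}|\gtrsim|\xi|$ near $\xi=0$, and $a>-3/2$.

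\medskip\noindent\textbf{Example 5.} (\emph{resonant cubic interaction}) Let $\kappa\ne0$, $\delta=N^{-3/2}$, $I_1=I_2=[N+\delta,N+2\delta]$ and $I_3=[-N,-N+\delta]$. Then $|\Phi|\lesssim1$, while $|\Omega(\xi_l,\xi_i+\xi_j)|\gtrsim N^{5/2}$. By \eqref{null} and \eqref{a3},
\[
\alpha_3=-iN\Bigl(\frac\kappa{45}\int_0^te^{it'\Phi}dt'+o(1)\Bigr).
\]
The ratio is $\gtrsim N^{1-2s}\delta=N^{-1/2-2s}$. Hence $s\ge-1/4$.

\medskip\noindent\textbf{Example 6.} (\emph{four high waves $\to$ low}) Let $\beta=0$ and $c_1\ne0$. Take $\mu=1$ or $\mu=N^{-4}$, and put
\[
\delta=(\mu N)^{1/2},\qquad t=\frac{\eta}{\mu N^4},\qquad I_1=I_2=-I_3=-I_4=[N,N+\delta],
\]
with $\eta$ small and fixed. Note that $\mu\ll\delta\ll N$. For $|\xi|\sim\mu$,
\[
\Phi_4:=\sum\xi_i^5-\xi^5=5N^4\xi+O(N^3\delta^2)=O(\eta/t).
\]
The term $3c_1A_1^2A_2$ of the recursion contributes to $\alpha_4$ an average over the six choices of the pair of inputs in $A_2$. For the four pairs of opposite sign, $|\alpha_2|\le2|\rho_0|\lesssim\delta^2N^{-4}=o(N^{-2})$. For the two pairs of equal sign, $\rho_0=-\frac2{15}c_3N^{-2}(1+o(1))$. For these pairs, the term $\rho_0e^{it\Omega}$ in \eqref{a2} leads to the phase $\Phi_4$. The term $-\rho_0$ leads to a phase of size $N^5$, whose time integral is $O(N^{-5})=o(t)$.

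By \eqref{a2} and \eqref{a3}, $|\alpha_2|\lesssim N^{-2}$ and $|\alpha_3|\lesssim Nt$ up to time $t$. So the terms of the recursion that contain $Q$ contribute $O(\mu^3t(N^{-4}+Nt))=o(\mu tN^{-2})$. Altogether
\[
\alpha_4=\frac{2ic_1c_3\,\xi}{15N^2}\Bigl(\int_0^te^{it'\Phi_4}dt'+o(t)\Bigr).
\]
Thus $|\widehat{A_4}|\sim N^{-6}\delta^3$ on $|\xi|\sim\mu$, and the ratio is
\[
\gtrsim\frac{\mu^{a+1/2}N^{-6}\delta^3}{N^{4s}\delta^2}=\mu^{a+1}N^{-11/2-4s}.
\]
The choice $\mu=1$ gives $s\ge-11/8$, and the choice $\mu=N^{-4}$ gives $s\ge-a-19/8$.

\end{document}
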